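\documentclass[12pt]{article}
\usepackage[DIV12]{typearea}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\pr}{pr}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\F}{\mc{F}}
\newcommand{\Q}{\mc{Q}}
\newcommand{\OO}{\mc{O}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pf}{\noindent\emph{Proof: }}
\newcommand{\pfend}{\hfill$\Box$\par\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\begin{document}
\title{Stability of tautological bundles on Hilbert schemes of points under change of polarisation}
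\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X,H)$ be a polarised smooth projective surface with $H^1(X,\OO_X)=0$ and let $\F$ be a $\mu_H$-stable vector bundle of any rank. For large $n$ we decide the stability of the tautological bundle $\F^{[n]}$ with respect to \emph{every} ample class $NH-\delta$ on $X^{[n]}$: it is $\mu$-stable if and only if it has positive slope or $H^0(X,\F)=0$. This follows from a necessary and sufficient criterion which is valid for all $n\geq2$ in an explicit range of polarisations. For a K3 surface and large $n$ this range is the whole ample cone. On the Hilbert square of a K3 surface we show that $\mc{L}^{[2]}$ is stable for every polarisation if $\mc{L}$ is a nontrivial line bundle of nonnegative square.

MSC: 14C05, 14D20, 14J28, 14J60
\end{abstract}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
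A vector bundle $\F$ of rank $r$ on a smooth projective surface $X$ induces a tautological bundle $\F^{[n]}$ of rank $nr$ on the Hilbert scheme $X^{[n]}$. This construction is a basic source of stable bundles in higher dimension, in particular on hyperk\"ahler manifolds. A polarisation $H$ of $X$ gives the classes $H_N=NH-\delta$ on $X^{[n]}$, and one would like to know for which $N$ the bundle $\F^{[n]}$ is $\mu_{H_N}$-stable.

After work of Schlickewei \cite{Schl} on line bundles, Wandel \cite{Wan1} proved that on a surface with $h^1(X,\OO_X)=0$ the sheaf $\F^{[2]}$ is $\mu_{H_N}$-stable for $N\gg0$, provided $\F$ is $\mu_H$-stable of rank at most two and $c_1(\F)\neq0$; see also \cite{Wan2}. Stapleton \cite{Sta} treated all surfaces, all $n$ and all stable bundles $\F\not\simeq\OO_X$. He proves stability for the nef class induced by $H$ and then perturbs this class into the ample cone. Reede and Zhang \cite{RZ} and Krug, Reede and Zhang \cite{KRZ} carry out such a perturbation uniformly in bounded families, the latter for a larger class of bundles. For tautological bundles these results give stability in an unspecified neighbourhood of the boundary of the ample cone. For symmetric products of curves with their standard polarisation, Krug \cite{Kru}, extending work of Mistretta \cite{Mis}, showed that stability is preserved when the slope of the bundle lies outside $[-1,n-1]$.

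In this article we study the interior of the ample cone, for surfaces with $h^1(X,\OO_X)=0$ as in \cite{Wan1}. Theorem \ref{thmcrit} characterises stability and semistability of $\F^{[n]}$ by inequalities on $X$. It holds for all $n$ and $r$, under an explicit condition on the polarisation which involves only the rank of $\F$. For large $n$ this condition is a consequence of the ampleness of $H_N$, and the criterion becomes very simple. If $\F$ is $\mu_H$-stable and $n\geq n_0$, then for every $N$ such that $H_N$ is ample,
\[
\F^{[n]}\text{ is }\mu_{H_N}\text{-stable}\quad\Longleftrightarrow\quad H^0(X,\F)=0\ \text{ or }\ \mu_{H_N}(\F^{[n]})>0
\]
(Theorem \ref{thmlarge}). For arbitrary $n\geq 2$ and $\F\not\simeq\OO_X$ we obtain stability as soon as $N\geq N_0n$ (Theorem \ref{thmunif}); linear growth is already needed for $H_N$ to be ample. If $r=1$ or if $K_X$ is numerically a multiple of $H$, then $n_0$ and $N_0$ depend only on $X$, $H$ and $r$, and not on the Chern classes of $\F$. On a K3 surface and for large $n$ the criterion covers all polarisations of $X^{[n]}$ at once (Theorem \ref{thmK3}).

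The last section deals with arbitrary polarisations when $n$ is not assumed large. For any fixed polarisation, all but finitely many line bundles have a stable tautological bundle (Theorem \ref{thmfin}). On the Hilbert square of a K3 surface, $\mc{L}^{[2]}$ is stable on the entire ample cone if $\mc{L}\not\simeq\OO_X$ and $c_1(\mc{L})^2\geq0$ (Theorem \ref{thmsquare}). Finally we show that the criterion is false without a condition on the polarisation, already for $n=r=2$. We do not know whether such a condition is needed for line bundles.

The idea of studying invariant subsheaves on $X^n$ is taken from \cite{Mis} and \cite{Sta}. To reach the interior of the ample cone one also has to control the coefficient of $\delta$ in the first Chern class of a subsheaf. We do this by examining its Pl\"ucker coordinates along the diagonals.

\medskip
\noindent\emph{Notations and Conventions:}
\begin{itemize}
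\item We work over $\CC$. Throughout, $X$ is a smooth projective surface with $h^1(X,\OO_X)=0$, and $n\geq2$.
\item A polarisation is an ample class with rational coefficients. Stability always means slope stability.
\item We state all results for vector bundles. A torsion-free sheaf $\F$ may be replaced by $\F^{\vee\vee}$, since this changes $\F^{[n]}$ only in codimension two.
\end{itemize}

\section{Polarisations on the Hilbert scheme}\label{secpol}
Let $\pi_i\colon X^n\to X$ be the projections and $\Delta_{ij}\subset X^n$ the pairwise diagonals. Denote by $X^n_*$ and $X^{[n]}_*$ the open sets on which at least $n-1$ of the points are distinct. Their complements have codimension at least two. We have morphisms
\[
X^n_*\stackrel{\sigma}{\longleftarrow}B\stackrel{\pi}{\longrightarrow}X^{[n]}_*,
\]
where $\sigma$ is the blow-up of the diagonals, with exceptional divisor $D=\sum_{i<j}D_{ij}$, and $\pi$ is the finite flat quotient by $\mathfrak{S}_n$. Put $r_i=\pi_i\circ\sigma$. By \cite{Fog} we have $\Pic X^{[n]}\cong\Pic X\oplus\ZZ\delta$, where $2\delta$ is the class of the divisor of nonreduced subschemes. From now on we write $\widehat{l}$ for the class on $X^{[n]}$ corresponding to a class $l$ on $X$. Thus $\pi^\star\widehat{l}=\sum r_i^\star l$, $\pi^\star\delta=D$ and $H_N=N\hH-\delta$.

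Let $A$ be a polarisation of $X^{[n]}$. We compute degrees and slopes on $X^{[n]}$ with a positive rational multiple $\alpha$ of $A^{2n-1}$; the choice of the multiple does not affect stability. Define $\gamma\in\NS(X)_\QQ$ and numbers $\nu$, $\tau$ by
\[
l.\gamma=\widehat{l}.\alpha\quad\text{for all }l,\qquad \nu=\delta.\alpha,\qquad\tau=\frac{\nu}{n-1}.
\]
Since $\alpha$ is positive on nonzero pseudoeffective classes, $\nu>0$ and $\gamma$ is ample by Kleiman's criterion. We shall compare $\tau$ with the Seshadri constant
\[
\eps(\gamma)=\inf_\Gamma\frac{\gamma.\Gamma}{\sum_{i=1}^{n-1}\mult_{x_i}\Gamma}.
\]
Here $x_1,\dots,x_{n-1}\in X$ are very general and $\Gamma$ runs through the curves containing at least one of them.

\begin{lem}\label{lemvan}
Let $\mc{V}$ be a vector bundle on $X$ of rank at most $R$, all of whose nonzero subsheaves have $\mu_\gamma\leq d$. Let $1\leq\ell\leq n-1$ and $m\geq1$. Suppose that for $\ell$ very general points there is a nonzero section of $\mc{V}$ vanishing to order at least $m$ at each of them. Then $Rd\geq m\ell\,\eps(\gamma)$.
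\end{lem}
\pf Let $\mc{V}'\subseteq\mc{V}$ be generated by the global sections. It is a subbundle near the given points, as these are general. Wedging the given section with $\rk\mc{V}'-1$ suitable other sections, we get a nonzero section of $\det\mc{V}'$ with multiplicity at least $m$ at each point. Hence $m\ell\,\eps(\gamma)\leq c_1(\mc{V}').\gamma\leq d\rk\mc{V}'$. In particular $d>0$, and the claim follows.\pfend

\begin{lem}\label{lemample}
\begin{enumerate}[a)]
\item If $\hH-t\delta$ is ample, then $H$ is ample and $0<(n-1)t<H.\Gamma$ for every curve $\Gamma\subset X$.
\item If $aH$ is very ample, then $H_N$ is ample for $N>a(n-1)$, and $\eps(H)\geq1/(2a\sqrt n)$.
\end{enumerate}
\end{lem}
\pf a) Fixing $n-1$ distinct points cuts out of $B$ the blow-up of $X$ in these points. Our class restricts to the ample class $H-t\sum E_i$, where the $E_i$ are the exceptional curves. So $H$ is ample and $t>0$. Now choose the points on $\Gamma$.

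b) The line bundle $a(n-1)H$ separates subschemes of length $n$. Its tautological bundle is therefore globally generated, and the determinant $H_{a(n-1)}$ is nef. As $H_N$ is ample for $N\gg0$, the first claim follows by convexity. Put $b=\lceil\sqrt n\,\rceil$. If we blow up $n-1$ of the base points of a general pencil in $|abH|$, then $abH-\sum E_i$ is nef. The same then holds for very general points, so $\eps(H)\geq1/(ab)$.\pfend

The next estimate is uniform in $n$. The recursion in its proof is modelled on the proof of the Lov\'asz local lemma.

\begin{prop}\label{propest}
Fix an ample line bundle $H$ on $X$ and a norm on $\NS(X)_{\mathbb{R}}$. There is a constant $C$, independent of $n$, with the following property. If $A=\hH-t\delta$ is ample, $Cnt^2\leq1$, and $\alpha$ is normalised by $A.\alpha=H^2$, then
\[
\tau\leq Ct\qquad\text{and}\qquad\|\gamma-H\|^2\leq Cnt^2.
\]
\end{prop}
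\pf Put $h=H^2$. For rational $s>0$ and divisible $w$ let $W_j\subseteq H^0(X,wH)^{\otimes j}$ be the space of sections on $X^j$ vanishing to order $ws$ along all diagonals. For $j\geq2$ these are the sections of the pullback of $w(\hH-s\delta)$ to the normalisation of $X^{[j]}$ in the function field of $X^j$. Hence
\[
v_j:=\lim_{w\to\infty}\frac{\dim W_j}{w^{2j}}=\frac{j!}{(2j)!}\vol_{X^{[j]}}(\hH-s\delta),
\]
while $v_0=1$ and $v_1=h/2$. Put $p=1-v_2/v_1^2\in[0,1]$. For small $s$ the class $\hH-s\delta$ is ample on $X^{[2]}$, and $\hH^3.\delta=0$ there. So $p\leq C_0s^2$ for all $s$, with $C_0$ depending only on $(X,H)$.

Inside $W_1\otimes W_{j-1}$ the space $W_j$ is cut out by the vanishing conditions along $\Delta_{12},\dots,\Delta_{1j}$. A section in $W_1\otimes W_{j-1}$ already vanishes along the diagonals which involve neither $1$ nor $i$. Thus the condition along $\Delta_{1i}$ defines the kernel of a linear map to $(W_1^{\otimes2}/W_2)\otimes W_{j-2}$. We obtain
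\[
v_j\geq v_1v_{j-1}-(j-1)\,p\,v_1^2\,v_{j-2}.
\]
Suppose $np\leq1/4$. By induction on $j\leq n$ this gives $v_j\geq(1-2np)v_1v_{j-1}\geq v_1v_{j-1}/2$. Therefore on $X^{[n]}$
\begin{equation}\label{eqvol}
\vol(\hH-s\delta)\geq(1-2np)^n\,\hH^{2n}.
\end{equation}

For a big class $L$ the Khovanskii--Teissier inequality and Fujita approximation (\cite[Sect.\ 1.6 and 11.4]{Laz}) give $L.A^{2n-1}\geq\vol(L)^{1/2n}(A^{2n})^{1-1/2n}$. Since $2\delta$ is effective, $A^{2n}\leq\hH^{2n}$. So
\begin{equation}\label{eqKT}
L.\alpha\geq h\,\big(\vol(L)/\hH^{2n}\big)^{1/2n}.
\end{equation}
Take $s=2t$; then $np\leq1/4$ if $C\geq16C_0$. For $L=A-t\delta$, (\ref{eqvol}) and (\ref{eqKT}) yield $h-t\nu\geq h(1-2np)$. Thus $\nu\leq8C_0hnt$, which is the first estimate. For $L=\widehat\gamma$, (\ref{eqKT}) reads $\gamma^2\geq\sqrt{h\gamma^2}$, so $\gamma^2\geq h$. As $\gamma.H=h+t\nu$, the class $x=\gamma-H$ satisfies $x.H=t\nu$ and $x^2\geq-2t\nu$. By the Hodge index theorem $2(x.H)^2/h-x^2$ is a positive definite form in $x$. Its value here is at most $2(t\nu)^2/h+2t\nu$, which gives the second estimate.\pfend

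\section{Tautological bundles and their subsheaves}\label{sectaut}
Let $\F$ be a vector bundle of rank $r$ on $X$. The tautological bundle $\F^{[n]}$ has fibre $H^0(Z,\F|_Z)$ at $Z\in X^{[n]}$. On $B$ there is the exact sequence (see \cite{Dan})
\begin{equation}\label{eqbasic}
0\to\pi^\star\F^{[n]}\to\bigoplus_ir_i^\star\F\to\bigoplus_{i<j}r_i^\star\F|_{D_{ij}}\to0,
\end{equation}
in which the last map sends $(v_1,\dots,v_n)$ to the differences $v_i-v_j$. We have $c_1(\F^{[n]})=\widehat{c_1(\F)}-r\delta$. Writing $\mu=\mu_\gamma(\F)$ we get
\begin{equation}\label{eqslope}
\mu_A(\F^{[n]})=\frac{\mu-\nu}{n}.
\end{equation}

\begin{defi}
A \emph{test bundle} for $\F$ is a vector bundle $\Q$ on $X$ with $H^0(X,\Q)\neq0$, together with a generically surjective map $\F\to\Q$. We put
\[
d(\Q)=c_1(\Q).\gamma-\mu\rk\Q,
\]
and we let $u(\Q)$ be the rank of the evaluation map $H^0(X,\Q)\to\bigoplus_{i=1}^{n-1}\Q(x_i)$ at $n-1$ general points.
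\end{defi}
Note that $1\leq u(\Q)\leq(n-1)\rk\Q$, and that $d(\Q)\geq0$ if $\F$ is $\mu_\gamma$-semistable.

\begin{prop}\label{propnec}
If $\F^{[n]}$ is $\mu_A$-stable, then $\F$ is $\mu_\gamma$-stable and every test bundle satisfies
\begin{equation}\label{eqtest}
n\,d(\Q)>u(\Q)(\nu-\mu).
\end{equation}
The same holds for semistability, with $\geq$ in (\ref{eqtest}).
\end{prop}
\pf A saturated subsheaf $\mc{G}\subset\F$ is locally free and $\mc{G}^{[n]}\subset\F^{[n]}$, so the first claim follows from (\ref{eqslope}). Given $\Q$, put $u=u(\Q)$ and choose $u$ sections on which the evaluation map is injective. They define an injection $\OO^{u}\to\Q^{[n]}$. Let $\mc{T}$ be its cokernel modulo torsion. The map $\F^{[n]}\to\mc{T}$ is generically surjective. Its image has rank $n\rk\Q-u$, which lies strictly between $0$ and $nr$, and degree at most $c_1(\Q).\gamma-\nu\rk\Q$. Stability gives
\[
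c_1(\Q).\gamma-\nu\rk\Q>(n\rk\Q-u)\frac{\mu-\nu}{n},
\]
which is (\ref{eqtest}).\pfend

For the rest of this section let $\mc{E}\subset\F^{[n]}$ be a saturated subsheaf of rank $k$ with $0<k<nr$. Write
\[
c_1(\mc{E})=\widehat{c}-e\delta\quad(c\in\Pic X,\ e\in\ZZ),\qquad\kappa=k/n.
\]
Away from the diagonals, $\pi^\star\mc{E}$ is a saturated subsheaf of $\bigoplus\pi_i^\star\F$. Its determinant defines a section
\[
P\in H^0\Big(X^n,\ \Lambda^k\big(\textstyle\bigoplus_i\pi_i^\star\F\big)\otimes\OO\big(-\sum_i\pi_i^\star c\big)\Big),
\]
which extends over the diagonals because they have codimension two. It has no divisorial zeros, so $\mathfrak{S}_n$ preserves it up to scalars. At a point $z=(x_1,\dots,x_n)$ with $P(z)\neq0$ it is the Pl\"ucker vector of a $k$-dimensional subspace $S(z)\subset\bigoplus\F(x_i)$. Let $m\geq0$ be the order of vanishing of $P$ along any one of the diagonals.

\begin{lem}\label{leme}
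We have $e\geq-m$. If $m=0$, then for general $z\in\Delta_{ij}$ the map $v\mapsto v_i-v_j$ has rank $e$ on $S(z)$.
\end{lem}
\pf Let $\mc{S}$ be the saturation of $\pi^\star\mc{E}$ in $\bigoplus r_i^\star\F$. As $\pi$ is flat, $\pi^\star\mc{E}=\mc{S}\cap\pi^\star\F^{[n]}$. Let $e'$ be the generic rank of the map $v\mapsto v_i-v_j$ on $\mc{S}|_{D_{ij}}$. By (\ref{eqbasic}),
\[
\det\mc{S}=\pi^\star\det\mc{E}\otimes\OO(e'D)=\OO\big(\textstyle\sum r_i^\star c+(e'-e)D\big).
\]
Since $\mc{S}$ is a subbundle at the generic points of $D$, it follows that $m=e'-e$. If $m=0$, the fibres of $\mc{S}$ over a general $z\in\Delta_{ij}$ are equal to $S(z)$.\pfend

Decompose $P=\sum P_a$, where $a=(a_1,\dots,a_n)$ has sum $k$ and $P_a$ is a section of $\bigotimes\pi_i^\star\big((\Lambda^{a_i}\F)(-c)\big)$. Let $\rho=(\rho_1,\dots,\rho_n)$ be the lexicographically largest index with $P_\rho\neq0$. The mean of the $\rho_i$ is $\kappa$. Put
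\[
S_i(z)=\{v\in S(z)\mid v_1=\dots=v_{i-1}=0\},\qquad G_i(z)=\pr_i S_i(z)\subseteq\F(x_i).
\]
A basis of $S(z)$ in echelon form shows that the lexicographically largest nonzero component of $P(z)$ is the tensor product of Pl\"ucker vectors of the spaces $G_i(z)$. Hence
\begin{equation}\label{eqtype}
\dim G_i(z)=\rho_i\quad\text{for all }i,\text{ whenever }P_\rho(z)\neq0.
\end{equation}
For general $z$ the space $\pr_{i+1}S_i(z)$ contains $G_{i+1}(z)$ and, by symmetry, has dimension $\rho_i$. So $\rho_1\geq\dots\geq\rho_n$. The zero locus of $P_\rho$ is invariant under all permutations which fix $\rho$.

\begin{lem}\label{lemdiag}
Assume $m=0$. Then $\rho_n\leq e$. Moreover, if $i<j$ and $P_\rho$ does not vanish along $\Delta_{ij}$, then $\rho_j\leq e$.
\end{lem}
\pf For $i<j$ and general $z\in\Delta_{ij}$ the map $v\mapsto v_i-v_j$ sends $S_j(z)$ onto $G_j(z)$. So $\dim G_j(z)\leq e$ by Lemma \ref{leme}, and (\ref{eqtype}) gives the second claim. For the first, $\dim G_n(z)=\dim S_n(z)\geq\rho_n$ by semicontinuity.\pfend

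Finally put $R=\binom{r}{\lfloor r/2\rfloor}$ and $d_i=\rho_i\mu-c.\gamma$.

\begin{lem}\label{lemd}
Let $\F$ be $\mu_\gamma$-semistable and fix $i$.
\begin{enumerate}[a)]
\item We have $d_i\geq0$. If $\F$ is $\mu_\gamma$-stable and $0<\rho_i<r$, then $d_i>0$.
\item If $P_\rho$ vanishes to order at least $m'$ along $\ell$ of the diagonals $\Delta_{ij}$, $j\neq i$, then $Rd_i\geq m'\ell\,\eps(\gamma)$.
\end{enumerate}
\end{lem}
\pf Fix very general points $x_j$ for $j\neq i$ and contract $P_\rho$ with general linear forms on the corresponding tensor factors. We get a nonzero section of $\mc{V}=(\Lambda^{\rho_i}\F)(-c)$ with decomposable values. It defines a saturated subsheaf $\mc{G}\subseteq\F$ of rank $\rho_i$ such that $c_1(\mc{G})-c$ is effective or zero. This proves a). The bundle $\mc{V}$ has slope $d_i$ and rank at most $R$. It is semistable, as exterior powers of semistable bundles are semistable (\cite[Sect.\ 3.2]{HL}). So b) follows from Lemma \ref{lemvan}.\pfend

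\section{Destabilising subsheaves}\label{secdest}
In this section we prove the converse of Proposition \ref{propnec} for polarisations satisfying
\begin{equation}\label{eqstar}
\eps(\gamma)\geq C_r\,\tau,\qquad\text{where }C_r=2r(r+1)\binom{r}{\lfloor r/2\rfloor}.\tag{$*$}
\end{equation}
This condition does not depend on the normalisation of $\alpha$. We keep the notation of Section \ref{sectaut}. Let $\bar d=\kappa\mu-c.\gamma$ be the mean of the $d_i$. By (\ref{eqslope}), the amount by which $\mc{E}$ destabilises is
\begin{equation}\label{eqtheta}
\theta:=c_1(\mc{E}).\alpha-k\,\mu_A(\F^{[n]})=(\kappa-e)\nu-\bar d.
\end{equation}
We shall repeatedly use the identity $\bar d=d_i+(\kappa-\rho_i)\mu$.

\begin{prop}\label{propkey}
Assume (\ref{eqstar}). Let $\F$ be $\mu_\gamma$-semistable and suppose $\theta\geq0$. Then one of the following holds:
\begin{enumerate}[a)]
\item $\theta=0$ and $\F$ is not $\mu_\gamma$-stable;
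\item $-\tau\leq\mu\leq\nu$, and there is a test bundle $\Q$ with $\theta\leq u(\Q)\dfrac{\nu-\mu}{n}-d(\Q)$.
\end{enumerate}
\end{prop}
\pf \emph{Step 1: $P$ does not vanish along the diagonals.} If $m\geq1$, then Lemma \ref{lemd} b), condition (\ref{eqstar}) and Lemma \ref{leme} give
\[
\bar d\geq m(n-1)\eps(\gamma)/R\geq2r(r+1)m\nu>(r+m)\nu>(\kappa-e)\nu,
\]
contradicting $\theta\geq0$. So $m=0$. From Lemma \ref{lemdiag}, (\ref{eqtheta}) and $\bar d\geq0$ we get
\[
0\leq\rho_n\leq e\leq\kappa<r\qquad\text{and}\qquad\bar d<r\nu.
\]
If all $\rho_i$ are equal, then $e=\kappa$ and $\theta=-d_1$. In this case a) holds by Lemma \ref{lemd} a). From now on we assume $\rho_1>\kappa>\rho_n$.

\emph{Step 2: Bounds for $\mu$.} Since $e\geq\rho_n$ and $d_n\geq0$, we have $0\leq\theta\leq(\kappa-\rho_n)(\nu-\mu)$. Thus $\mu\leq\nu$. By Lemma \ref{lemdiag}, $P_\rho$ vanishes along $\Delta_{1j}$ for every $j\geq2$ with $\rho_j>e$. There are at least $\frac1r\sum_{j\geq2}(\rho_j-e)$ such indices. As $\eps(\gamma)\geq rR\tau$, Lemma \ref{lemd} gives
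\[
d_1\geq\tau\sum_{j\geq2}(\rho_j-e)=(\kappa-e)\nu-(\rho_1-\kappa)\tau.
\]
Hence $0\leq\theta\leq(\rho_1-\kappa)(\tau+\mu)$, and $\mu\geq-\tau$. In particular $|\mu|\leq\nu$, so
\begin{equation}\label{eqdi}
d_i<2r\nu\quad\text{for all }i.
\end{equation}

\emph{Step 3: Choice of a moving point.} There is a set $J\subseteq\{2,\dots,n\}$ with at least $(n-1)/(r+1)$ elements on which $\rho$ is constant. Let $j=\min J$ and let $i<j$. If $P_\rho$ vanished along $\Delta_{ij}$, then by symmetry it would vanish along $\Delta_{ij'}$ for all $j'\in J$. Lemma \ref{lemd} b) would give $d_i\geq|J|\eps(\gamma)/R\geq2r\nu$, contradicting (\ref{eqdi}). So $P_\rho$ vanishes along none of the $\Delta_{ij}$ with $i<j$, and $\rho_j\leq e$ by Lemma \ref{lemdiag}. Put
\[
I=\{i\mid\rho_i>e\},\qquad u=\sum_{i\in I}(\rho_i-e).
\]
Then $1\in I\subseteq\{1,\dots,j-1\}$ and $u>0$.

\emph{Step 4: Construction of $\Q$.} Fix general points $x_i$ for $i\neq j$. For $x\in X$ let $z(x)\in X^n$ be the point with these coordinates and with $j$-th coordinate $x$. For $i\in I$ the point $z(x_i)$ is a general point of $\Delta_{ij}$. So $P_\rho(z(x))\neq0$ for all $x$ in the finite set $T$ consisting of the $x_i$, $i\in I$, and one further general point. The restriction of $P$ to this copy of $X$ defines a saturated subsheaf
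\[
\mc{S}'\subset\F\oplus\bigoplus_{i\neq j}\F(x_i)\otimes\OO_X
\]
of rank $k$ such that $c_1(\mc{S}')-c$ is effective or zero. Near $T$ it is the subbundle with fibres $S(z(x))$.

By (\ref{eqtype}) we can choose, for each $i\neq j$, a linear map $\lambda_i\colon\F(x_i)\to\CC^{\rho_i}$ which is bijective on $G_i(z(x))$ for all $x\in T$. Put $U=\bigoplus_{i\neq j}\CC^{\rho_i}$ and consider
\[
\varphi\colon\mc{S}'\to\F\oplus(U\otimes\OO_X),\qquad v\mapsto\big(v_j,(\lambda_iv_i)_{i\neq j}\big).
\]
At a point $x\in T$ this map is triangular with respect to the filtration by the spaces $S_i(z(x))$. Its diagonal blocks are the isomorphisms $G_i(z(x))\to\CC^{\rho_i}$ and the inclusion $G_j(z(x))\subseteq\F(x)$. So $\varphi$ is injective on the fibre at $x$, and its second component is surjective there.

Let $\Q=(\coker\varphi)^{\vee\vee}$. This is a vector bundle of rank $r-\rho_j>0$ which agrees with $\coker\varphi$ near $T$. The induced map $\F\to\Q$ is generically surjective. Moreover $c_1(\Q).\gamma\leq r\mu-c.\gamma$, that is,
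\begin{equation}\label{eqdQ}
d(\Q)\leq d_j.
\end{equation}

Every $w=(w_i)\in U$ gives a section of $\Q$. Suppose that it vanishes at $x_i$, where $i\in I$. Then $(0,w)=\varphi(v)$ for some $v\in S(z(x_i))$. Thus $v_j=0$ and $w_i=\lambda_i(v_i-v_j)$. By Lemma \ref{leme} this confines $w_i$ to a fixed subspace of $\CC^{\rho_i}$ of dimension at most $e$. Therefore the evaluation map $U\to\bigoplus_{i\in I}\Q(x_i)$ has rank at least $u$. So $\Q$ is a test bundle, and $u(\Q)\geq u$ by semicontinuity.

\emph{Step 5: The inequality.} We have $n(\kappa-e)=\sum_i(\rho_i-e)\leq u-(e-\rho_j)$. Using $\nu\geq\mu$ we find
\begin{align*}
\theta&=(\kappa-e)(\nu-\mu)-(e-\rho_j)\mu-d_j\\
&\leq u\,\frac{\nu-\mu}{n}-(e-\rho_j)\,\frac{n-1}{n}\,(\tau+\mu)-d_j.
\end{align*}
Now $e\geq\rho_j$, $\tau+\mu\geq0$, $u\leq u(\Q)$ and (\ref{eqdQ}) give b).\pfend

\begin{thm}\label{thmcrit}
Let $n\geq2$, let $\F$ be a vector bundle of rank $r$ on $X$, and let $A$ be a polarisation of $X^{[n]}$ satisfying (\ref{eqstar}). Then $\F^{[n]}$ is $\mu_A$-stable if and only if $\F$ is $\mu_\gamma$-stable and
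\[
n\,d(\Q)>u(\Q)\big(\nu-\mu_\gamma(\F)\big)
\]
for every test bundle $\Q$. The same holds for semistability, with $\geq$ in place of $>$. If $\mu_\gamma(\F)\notin[-\tau,(n-1)\tau]$, the condition on test bundles can be omitted.
\end{thm}
\pf The conditions are necessary by Proposition \ref{propnec}. Conversely, if $\F^{[n]}$ is not stable, respectively not semistable, it has a saturated subsheaf $\mc{E}$ with $\theta\geq0$, respectively $\theta>0$. Now apply Proposition \ref{propkey}.\pfend

\noindent\emph{Remark:} The interval $[-\tau,(n-1)\tau]$ is the analogue of Krug's interval $[-1,n-1]$ for curves \cite{Kru}.

\section{The case of large $n$ or large $N$}\label{seclarge}
Fix an ample line bundle $H$ on $X$. Suppose that $H_N$ is ample, put $t=1/N$ and $A=\hH-t\delta$, and normalise $\alpha$ as in Proposition \ref{propest}. All implied constants below depend only on $X$, $H$ and $r$. If $nt^2$ is small, then $\gamma'=2\gamma-H$ is close to $H$, hence ample. So by Lemma \ref{lemample} b) and Proposition \ref{propest},
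\begin{equation}\label{eqsizes}
\eps(\gamma)\geq\frac{\eps(H)}2\geq\frac1{4a\sqrt n},\qquad\tau=O(t),\qquad\|\gamma'-H\|=O(t\sqrt n).
\end{equation}
In particular there is a constant $N_1=N_1(X,H,r)$ such that \emph{every ample $H_N$ with $N\geq N_1\sqrt n$ satisfies (\ref{eqstar})}.

We call $(X,H,r)$ \emph{uniform} if $r=1$ or if $K_X$ is numerically a rational multiple of $H$. This includes all K3 and Enriques surfaces and all surfaces of Picard number one.

\begin{lem}\label{lemgap}
Let $\F$ be $\mu_H$-stable. There is an $\eta>0$ such that for $nt^2\leq\eta$ the following hold.
\begin{enumerate}[a)]
\item Condition (\ref{eqstar}) is satisfied and $\F$ is $\mu_\gamma$-stable.
\item Every test bundle has $d(\Q)\geq1/(2r)$, unless $\F\to\Q$ is an isomorphism.
\item If $H^0(X,\F)\neq0$ and $\F\not\simeq\OO_X$, then $\mu\geq1/(2r)$.
\item If $\F^{[n]}$ is not $\mu_A$-stable, then $\mu\leq\nu$ and some test bundle satisfies $d(\Q)\leq u(\Q)\tau\leq r\nu$.
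\end{enumerate}
In the uniform case $\eta$ depends only on $X$, $H$ and $r$.
\end{lem}
\pf We first show that $\F$ is $\mu_{\gamma'}$-semistable for small $\eta$. In general this holds because stability is an open condition on the polarisation (\cite[Sect.\ 3]{GKP}). For $r=1$ there is nothing to prove. Suppose that $K_X$ is numerically a multiple of $H$. By \cite[Thm.\ 4.1]{EGL}, $\widehat l.A^{2n-1}$ is a universal polynomial in $c_2(X)$ and the intersection numbers of $l$, $H$ and $K_X$. On $H^\perp$ it is therefore both even and linear in $l$, hence zero. So $\gamma'$ is a positive multiple of $H$, and again no condition depending on $\F$ is needed.

Since $\gamma=(H+\gamma')/2$, we get a). In b) and c) the quantity in question is nonnegative when computed with $\gamma'$. Computed with $H$ it is positive and lies in $\frac1r\ZZ$. This proves b) and c). Finally d) follows from Proposition \ref{propkey}, since $\mu\geq-\tau$ gives $\nu-\mu\leq n\tau$.\pfend

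\begin{thm}\label{thmlarge}
Let $\F$ be a $\mu_H$-stable vector bundle of rank $r$. There is an $n_0$ such that for all $n\geq n_0$ and all $N\in\QQ$ for which $H_N$ is ample, $\F^{[n]}$ is $\mu_{H_N}$-stable if and only if
\[
H^0(X,\F)=0\qquad\text{or}\qquad\mu_{H_N}(\F^{[n]})>0.
\]
In the uniform case $n_0$ depends only on $X$, $H$ and $r$.
\end{thm}
\pf A nonzero section of $\F$ gives a subsheaf $\OO\subset\F^{[n]}$, so the condition is necessary.

By Lemma \ref{lemample} a), ampleness forces $t=O(1/n)$. So for large $n$ Lemma \ref{lemgap} applies to every ample $H_N$, and (\ref{eqsizes}) gives $\tau=O(1/n)$ and $\nu=O(1)$. Suppose that $\F^{[n]}$ is not stable and take $\Q$ as in Lemma \ref{lemgap} d). Every nonzero torsion-free quotient of $\Q$ receives a generically surjective map from $\F$, so it has slope at least $\mu$. Hence every nonzero subsheaf of $\Q$ has slope at most $\mu+d(\Q)\leq(r+1)\nu$. Put $\ell=\lfloor(u(\Q)-1)/r\rfloor\leq n-1$. As $h^0(\Q)>r\ell$, there is a nonzero section of $\Q$ vanishing at any $\ell$ given points. Lemma \ref{lemvan} gives $\ell\,\eps(\gamma)\leq r(r+1)\nu$. Therefore $u(\Q)=O(\sqrt n)$ and
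\[
d(\Q)\leq u(\Q)\tau=O(1/\sqrt n).
\]
For large $n$, Lemma \ref{lemgap} b) now shows $\F\simeq\Q$, so $H^0(X,\F)\neq0$. Furthermore $\mu\leq\nu$, which means $\mu_{H_N}(\F^{[n]})\leq0$ by (\ref{eqslope}).\pfend

\begin{thm}\label{thmunif}
Let $\F\not\simeq\OO_X$ be a $\mu_H$-stable vector bundle of rank $r$. There is an $N_0$ such that for all $n\geq2$ and all $N\geq N_0n$ the class $H_N$ is ample and $\F^{[n]}$ is $\mu_{H_N}$-stable. In the uniform case $N_0$ depends only on $X$, $H$ and $r$.
\end{thm}
\pf For large $N_0$ the class $H_N$ is ample by Lemma \ref{lemample} b), Lemma \ref{lemgap} applies, and $r\nu<1/(2r)$ by (\ref{eqsizes}). If $\F^{[n]}$ were not stable, parts d) and b) of Lemma \ref{lemgap} would give $H^0(X,\F)\neq0$ and $\mu\leq\nu<1/(2r)$. This contradicts part c).\pfend

For K3 surfaces we can let $H$ vary as well. Recall that the Beauville--Bogomolov form $q$ on $X^{[n]}$ satisfies $q(\widehat l+y\delta)=l^2-2(n-1)y^2$, and that $A^{2n-1}$ is a positive multiple of $q(A,-)$ (see \cite{Bea}). So for $A=\hH-t\delta$ we may take
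\[
\gamma=H,\qquad\tau=2t,\qquad\nu=2(n-1)t.
\]

\begin{thm}\label{thmK3}
Let $X$ be a K3 surface. There is a constant $b$ depending only on $X$ with the following properties.
\begin{enumerate}[a)]
\item If $n>8bC_r^2$, the criterion of Theorem \ref{thmcrit} holds for all vector bundles of rank $r$ and all polarisations of $X^{[n]}$.
\item If $n>128b$, then for every line bundle $\mc{L}$ and every polarisation $A=\hH-t\delta$, the bundle $\mc{L}^{[n]}$ is $\mu_A$-stable if and only if $H^0(X,\mc{L})=0$ or $c_1(\mc{L}).H>2(n-1)t$.
\end{enumerate}
If $X$ has Picard number one, we can take for $b$ the square of the ample generator.
\end{thm}
\pf a) By Sterk's theorem (\cite[Ch.\ 8, Thm.\ 4.2]{Huy}) there are finitely many nonzero nef classes $M_i\in\Pic X$ such that every ample class is, up to an automorphism of $X$, of the form $H=\sum a_iM_i$ with $a_i\geq0$. The $M_i$ are effective by Riemann--Roch. Put $b=\max M_i.M_j\geq1$ and let $d_H$ be the least $H$-degree of a curve. Then $H^2\geq d_H\sum a_i$ and $d_H\leq M_1.H\leq b\sum a_i$. Hence $d_H^2\leq bH^2$.

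Let $\Gamma$ be an integral curve with multiplicities $m_i$ at $n-1$ very general points. If $\sum m_i=1$, we use $H.\Gamma\geq d_H$. If $\sum m_i\geq2$, the lemma of Ein--Lazarsfeld and Xu (\cite{EL}, \cite[Lemma 1]{Xu}) gives the first of the inequalities
\[
\Gamma^2\geq\sum m_i^2-\min_{m_i>0}m_i\geq\frac12\sum m_i^2\geq\frac{(\sum m_i)^2}{2(n-1)}.
\]
With the Hodge index theorem and Lemma \ref{lemample} a) we conclude that
\[
\eps(H)\geq\min\Bigg(d_H,\sqrt{\frac{H^2}{2(n-1)}}\Bigg)\geq\frac{d_H}{\sqrt{2b(n-1)}}>t\sqrt{\frac{n-1}{2b}}\geq2C_rt.
\]
This is (\ref{eqstar}).

b) We have $C_1=4$, so a) applies. The test bundles are the line bundles $\Q=\mc{L}(G)$ with $G\geq0$ and $H^0(X,\Q)\neq0$. Writing $u=u(\Q)\leq n-1$, inequality (\ref{eqtest}) becomes
\[
(n-u)\,G.H+u\,c_1(\Q).H>u\nu.
\]
The case $G=0$ gives the stated condition. We check that the inequality always holds for $G\neq0$. By Lemma \ref{lemample} a), every curve has degree greater than $\nu/2$. If $\Q\simeq\OO_X$, then $u=1$ and we are done, since $n\geq3$. Otherwise the left-hand side exceeds $n\nu/2$, which suffices for $u\leq n/2$. If $u>n/2$, a section of $\Q$ vanishes at $u-1\geq(n-1)/2$ very general points. Then $c_1(\Q).H\geq(u-1)\eps(H)\geq2\nu$ by (\ref{eqstar}).\pfend

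\section{The case of an arbitrary polarisation}\label{secarb}
We now drop condition (\ref{eqstar}). Let $\mc{L}$ be a line bundle with first Chern class $l$, and let $\mc{E}\subset\mc{L}^{[n]}$ be as in Section \ref{sectaut}. Put $g=-c$. The components $P_a$ are indexed by the $k$-element subsets of $\{1,\dots,n\}$, and by symmetry they are all nonzero. Since $0<k<n$, it follows that
\begin{equation}\label{eqeff}
g\text{ and }g+l\text{ are effective or zero.}
\end{equation}

\begin{thm}\label{thmfin}
Let $n\geq2$ and let $A$ be any polarisation of $X^{[n]}$. Then $\mc{L}^{[n]}$ is $\mu_A$-stable for all but finitely many $\mc{L}\in\Pic X$.
\end{thm}
\pf Suppose that $\mc{E}$ has $\theta\geq0$. The product of all $P_a$ is a nonzero section of $\binom nk\sum\pi_i^\star(g+\kappa l)$ which vanishes to order at least $\binom nkm$ along the diagonals. Pulling back its divisor to $B$ and pushing forward, we see that $\widehat g+\kappa\widehat l-m\delta$ is $\QQ$-effective. Since $e\geq-m$, so is $\beta=\widehat g+\kappa\widehat l+e\delta$. By (\ref{eqtheta}), $\beta.\alpha=\kappa\nu-\theta\leq\nu$. The pseudoeffective classes of degree at most $\nu$ form a compact set. So $(1-\kappa)g+\kappa(g+l)$ lies in a bounded subset of $\NS(X)_{\mathbb{R}}$ which is independent of $\mc{L}$. As $1/n\leq\kappa\leq1-1/n$, both classes in (\ref{eqeff}) have bounded degree. Since $h^1(X,\OO_X)=0$, this leaves finitely many possibilities for $l$.\pfend

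On the Hilbert square of a K3 surface we can exclude a large class of possible exceptions. We use the standard observation that $\Omega\wedge\overline\Omega$ has nonnegative integral over every effective two-dimensional cycle if $\Omega$ is a holomorphic two-form.

\begin{thm}\label{thmsquare}
Let $X$ be a K3 surface and let $\mc{L}\not\simeq\OO_X$ be a line bundle with $l^2\geq0$. Then $\mc{L}^{[2]}$ is stable with respect to every polarisation of $X^{[2]}$. In particular, if $X$ has Picard number one, this holds for all nontrivial line bundles.
\end{thm}
\pf A saturated subsheaf $\mc{E}\subset\mc{L}^{[2]}$ of rank one is a line bundle. Put
\[
\xi=c_1(\mc{L}^{[2]}\otimes\mc{E}^\vee)=2\widehat g+\widehat l+(2e-1)\delta.
\]
We have to show that $q(\xi,A)>0$ for all ample $A$. The section of $\mc{L}^{[2]}\otimes\mc{E}^\vee$ given by the inclusion has no divisorial zeros, so $c_2(\mc{L}^{[2]}\otimes\mc{E}^\vee)$ is effective or zero. For $n=2$ the variety $B$ is projective, and by (\ref{eqbasic}) the bundle $\pi^\star\mc{L}^{[2]}$ is an extension of $r_1^\star\mc{L}$ by $r_2^\star\mc{L}(-D)$. Hence
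\begin{equation}\label{eqc2}
4\pi^\star c_2(\mc{L}^{[2]}\otimes\mc{E}^\vee)=\pi^\star\xi^2-(r_1^\star l-r_2^\star l+D)^2.
\end{equation}
Let $\omega$ be a holomorphic two-form on $X$ with $\int\omega\wedge\overline\omega=1$. Put $\Omega=r_1^\star\omega+r_2^\star\omega$ and $\Phi(\beta)=\frac12\int_B\beta\wedge\Omega\wedge\overline\Omega$. From $\sigma_\star D=0$ and $\sigma_\star(D^2)=-\Delta_{12}$ we get
\[
\Phi\big((r_1^\star l_1+r_2^\star l_2+yD)^2\big)=\tfrac12(l_1^2+l_2^2)-2y^2
\]
for all $l_1,l_2\in\Pic X$ and $y\in\ZZ$. Applying $\Phi$ to (\ref{eqc2}) gives
\[
q(\xi)\geq l^2-2\geq-2.
\]
The form $q$ is even, so $q(\xi)\geq0$ or $q(\xi)=-2$. In the first case no real ample class is orthogonal to $\xi\neq0$, because $q$ has signature $(1,*)$. In the second case the same is true, since an integral class of square $-2$ on $X^{[2]}$ is orthogonal to no ample class (\cite[Thm.\ 12.1]{BM}). So $q(\xi,-)$ has constant sign on the ample cone. For ample $H$ the class $\hH$ lies in the closure of this cone, and $q(\xi,\hH)=(2g+l).H$. This is positive by (\ref{eqeff}), since $l\neq0$.\pfend

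In higher rank some condition on the polarisation is unavoidable.

\begin{prop}\label{propcounter}
Let $X=\PP^2$, let $H$ be the class of a line and let $\F=\mc{T}_{\PP^2}(s)$ with $s\geq0$. For all $N>1$ sufficiently close to $1$, the class $H_N$ is ample on $X^{[2]}$, the bundle $\F$ is $\mu_\gamma$-stable, all test bundles satisfy (\ref{eqtest}), and $\mu_{H_N}(\F^{[2]})>0$. But $\F^{[2]}$ is not $\mu_{H_N}$-semistable.
\end{prop}
\pf Ampleness follows from Lemma \ref{lemample} b). Normalise $\alpha$ so that $\gamma=H$. Sending a subscheme to the line it spans defines a morphism from $X^{[2]}$ onto the dual plane, and the hyperplane class pulls back to $f=\hH-\delta$. We have $f^3=0$, $f^2.\hH^2>0$ and $H_N=f+(N-1)\hH$. Hence
\[
0<1-\nu=\frac{f.H_N^3}{\hH.H_N^3}=O(N-1).
\]
The bundle $\F$ is stable of slope $\mu=s+3/2>\nu$. So (\ref{eqtest}) holds and $\F^{[2]}$ has positive slope.

The tangent direction of the spanned line at the first point defines a line subbundle of $r_1^\star\mc{T}_{\PP^2}$ of class $2r_1^\star H-\pi^\star f$. Twisting by $s\,r_1^\star H$ and applying $\pi_\star$ we get a subsheaf
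\[
\OO(s+2)^{[2]}\otimes\OO(-f)\subset\pi_\star r_1^\star\F=\F^{[2]}
\]
of rank two with first Chern class $s\hH+\delta$. Its slope $(s+\nu)/2$ exceeds $\mu_{H_N}(\F^{[2]})=(s+3/2-\nu)/2$ as soon as $\nu>3/4$.\pfend

\end{document}
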